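\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Amenable sharply $2$-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dv}{div}

\begin{document}
\maketitle
\begin{abstract}
  We construct a sharply $2$-transitive group which is locally
  solvable and has no nontrivial abelian normal subgroup. It has
  characteristic~$2$. In every other characteristic we show that
  elementary amenable sharply $2$-transitive groups split.
\end{abstract}

\section{Introduction}

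A sharply $2$-transitive group \emph{splits} if it has a nontrivial
abelian normal subgroup. It is then the affine group of a near-field.
The finite ones split \cite{Z}. The first non-split examples are due to
Rips, Segev and Tent \cite{RST}, and Tent and Ziegler \cite{TZ} gave a
second construction. These groups have \emph{characteristic} $2$, which
means that involutions fix no point. (Otherwise the characteristic is
the order of a product of two distinct involutions, or $0$ if this order
is infinite.) There are now non-split examples of characteristic $0$
\cite{RT} and of large prime characteristic \cite{AAT}, as well as
finitely generated simple ones \cite{AG}, ones of bounded exponent
\cite{Am} and linear ones \cite{AA}. See \cite{T2} for a survey.

These constructions rest on free products, on small cancellation
quotients of them, or on free subgroups of linear groups. To our
knowledge none of them has produced an amenable group. On the other
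hand, solvable sharply $2$-transitive groups split trivially, and
locally finite ones split as well \cite{KW}. One may therefore ask
whether splitting can only fail in the presence of free behaviour. For
elementary amenable groups we answer this completely.

\begin{theorem}\label{t:intro}
  There is a non-split elementary amenable sharply $2$-transitive group
  of characteristic $p$ if and only if $p=2$. For $p=2$ there is one
  which is countable and locally solvable.
\end{theorem}

From \cite{TZ} we take the plan of joining all pairs to one fixed pair,
with separate treatment of the pairs flipped by an involution. In place
of free generators we use affine maps over a field of rational
functions, on which the given group acts by permuting the variables.
Combining affine maps with field automorphisms goes back to Dickson's
near-fields \cite{D}, and our control of torsion is a form of the Magnus
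embedding \cite{M}. The splitting half of the theorem is an analogue of
the results of \cite{GG,GMS} on linear groups.

Our examples are not finitely generated. We do not settle the case of
amenable groups which are not elementary amenable, in characteristic
other than $2$. The splitting problems for small odd primes and for
groups of finite Morley rank are not touched.

\section{The construction}

Groups act on the left.

\begin{theorem}\label{t:main}
  Let $G_0$ be a group with an involution $t$, acting on a nonempty set
  $X_0$. Assume that
  \begin{enumerate}
  \item only the identity fixes two points;
  \item every involution is a conjugate of $t$;
  \item the point stabilizers are torsion-free.
  \end{enumerate}
  Then the action extends to a non-split sharply $2$-transitive action
  of a group
  \[G=N\rtimes G_0\]
  on a set $X\supset X_0$, where $N$ is the union of an increasing chain
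  of torsion-free solvable subgroups normalized by $G_0$. The action has
  characteristic $2$. If $G_0$ and $X_0$ are countable, so is $G$.
\end{theorem}

Taking $G_0=\langle t\rangle$ with its regular action gives the
existence statement of Theorem~\ref{t:intro}. More generally:

\begin{corollary}
  Let $H$ be a group with at most one conjugacy class of involutions. If
  $H$ is locally solvable, elementary amenable or amenable, then $H$
  embeds into a non-split sharply $2$-transitive group with the same
  property.
\end{corollary}
\begin{proof}
  Let $G_0$ be $H$ if $H$ has an involution, and $H\times\Z/2\Z$ if not.
  Apply Theorem~\ref{t:main} to the regular action. The group $G$ is an
  increasing union of extensions of solvable groups by $G_0$, and each
  of the three properties passes to such a union.
\end{proof}

\begin{definition}
  An action of a group with a distinguished involution $t$ on a nonempty
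  set is \emph{good} if it satisfies conditions 1--3 of
  Theorem~\ref{t:main}.
\end{definition}

Let $G$ act well on $X$. A \emph{pair} is an ordered pair of distinct
points, and a \emph{$t$-pair} is a pair of the form $(x,tx)$. We fix a
$t$-pair $a=(x_0,tx_0)$. By condition 1, an element which interchanges
the two points of a pair is an involution. So by condition 2, every pair
either has trivial setwise stabilizer or lies in the orbit of a $t$-pair.
The setwise stabilizer of a $t$-pair is $\langle t\rangle$.

Consider the $G$-orbits of two-element subsets of $X$ other than the
orbit of $\{x_0,tx_0\}$. We represent them by pairs $b_j$, $j\in J$,
choosing a $t$-pair whenever possible. Let $G_j$ be the setwise
stabilizer of $b_j$. Thus $G_j=\langle t\rangle$ if $b_j$ is a $t$-pair,
and $G_j=1$ otherwise. Our aim is to extend the action to a good action
in which every $b_j$ lies in the orbit of $a$.

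We use the following affine line. Let $Z$ be a set with at least two
elements, regarded as independent variables over $\Q$, and let
$z_0\in Z$. The differences $z'-z$ generate a subalgebra $S$ of $\Q[Z]$,
which is a polynomial ring in the elements $z-z_0$, $z\ne z_0$. Let $F$
and $W$ be the sets of quotients of homogeneous elements of $S$ which
have degree $0$ and $1$ respectively, together with $0$. Then $F$ is a
field, $W$ is a one-dimensional $F$-space, and
\[\A(Z)=z_0+W\subset\Q(Z)\]
is an affine line over $F$ containing $Z$.

Let $\Aff(Z)$ be the metabelian group of affine bijections of $\A(Z)$.
Every $\ell\in\Aff(Z)$ has a \emph{multiplier} $\alpha(\ell)\in F^*$, and
the maps with multiplier $1$ are the translations $\tau_w$, $w\in W$. For
a pair $b=(u,u')$ in $\A(Z)$ put $d(b)=u'-u$. Given pairs $b$ and $c$, we
write $[c,b]$ for the unique affine map taking $b$ to $c$. Its multiplier
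is $d(c)/d(b)$.

A group $P$ acting on $Z$ acts on $\Q(Z)$ by field automorphisms, and
$q[c,b]q\inv=[qc,qb]$ for $q\in P$. Hence $\Aff(Z)\rtimes P$ acts on
$\A(Z)$, and for $\gamma=\ell q$ we have
\begin{equation}\label{e:semi}
  \gamma u'-\gamma u=\alpha(\ell)\cdot q(u'-u).
\end{equation}

A \emph{prime} is an irreducible element of $S$, taken up to scalars. A
\emph{divisor} is an element of the free abelian group on the primes.
Every nonzero fraction $f$ of $S$ has a divisor $\dv f$, which vanishes
only if $f\in\Q^*$. For $0\ne w\in W$ the divisor $\dv w$ has degree $1$.
If $b$ is a pair in $Z$, then $d(b)$ is a prime which determines the
underlying set of $b$.

\begin{lemma}[Invariant divisors]\label{L:div}
  Let $q$ be a permutation of $Z$ under which at most one point has a
  finite orbit. Then $q$ fixes no nonzero divisor.
\end{lemma}
\begin{proof}
  A prime occurring in an invariant divisor has a finite orbit, and then
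  so does every variable occurring in this prime. But elements of $S$ do
  not change when the same constant is added to all variables. So every
  prime involves at least two variables.
\end{proof}

In a good action, every element of infinite order satisfies the
hypothesis of the lemma, by condition 1 applied to its powers.

\begin{lemma}[Joining pairs]\label{L:join}
  Let $G$ act well on $X$. The action extends to an action of a group
  $P=L\rtimes G$ on a set $Y\supset X$, with $L$ metabelian, such that
  the following hold.
  \begin{enumerate}
  \item[(i)] $P$ is generated by $G$ and elements $s_j\in L$, $j\in J$,
    where $s_ja=b_j$ and $s_j$ centralizes $G_j$.
  \item[(ii)] No element of $G$ of infinite order commutes with a
    nontrivial element of $L$.
  \item[(iii)] No nontrivial element of $G$ of finite order fixes a
    point of $Y$.
  \end{enumerate}
\end{lemma}
\begin{proof}
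  We work in $\A(X)$. Put $s_j=[b_j,a]$, and let $L\le\Aff(X)$ be
  generated by the $G$-conjugates of the $s_j$. If $b_j$ is a $t$-pair,
  then $t$ flips both $a$ and $b_j$, so it commutes with $s_j$. This
  gives (i).

  The multipliers of elements of $L$ are generated by the quotients
  $d(gb_j)/d(ga)$. Such a quotient depends only on $j$ and the coset
  $gG_j$. The primes $d(gb_j)$ belonging to different $(gG_j,j)$ are
  distinct, and none of them is of the form $d(g'a)$. Hence $1$ is the
  only constant among the multipliers of $L$.

  Suppose that $\ell\in L$ commutes with $g\in G$ of infinite order.
  Then $g$ fixes $\alpha(\ell)$. By Lemma~\ref{L:div} this multiplier is
  constant, so $\ell$ is a translation $\tau_w$. Now $g$ fixes $w$, and
  the same lemma gives $w=0$. This proves (ii).

  Let $R$ be the subring of $\Q(X)$ generated over $\Z$ by the elements
  $d(b)^{\pm1}$, where $b$ runs through the pairs in $X$. Put
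  \[Y=x_0+(W\cap R).\]
  This set contains $X$ and is invariant under $G$. For pairs $b=(x,x')$
  and $c=(y,y')$ in $X$ we have $[c,b](u)=y+(u-x)\,d(c)/d(b)$, so $Y$ is
  also invariant under $L$.

  For (iii) it suffices to consider $g\in G$ of prime order $p$. The
  group $\langle g\rangle$ acts freely on $X$. So there are a field $k$
  of characteristic $p$ and an injection $\varphi\colon X\to k$ with
  \[\varphi(gx)=\varphi(x)+1\qquad(x\in X):\]
  assign algebraically independent values to representatives of the
  $\langle g\rangle$-orbits. Since $\varphi$ is injective, it extends to
  a ring homomorphism $R[X]\to k$. We have $\varphi(gr)=\varphi(r)$ for
  all $r\in R$, because this holds for the differences. Therefore
  $\varphi(gu)=\varphi(u)+1$ for all $u\in Y$, and $g$ has no fixed
  point in $Y$.
\end{proof}

The action of $P$ on $Y$ need not be good. For example, $L$ may contain
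the translation by $x-tx$, and its product with $t$ is an involution
fixing $x$. We repair this by a second metabelian extension.

\begin{lemma}[Restoring sharpness]\label{L:sharp}
  Let $G$ act well on $X$. The action extends to a good action of a
  group $\Gamma=K\rtimes G$ on a set $X'\supset X$, where $K$ is
  nontrivial, torsion-free and solvable, such that all pairs in $X$ lie
  in the $\Gamma$-orbit of $a$.
\end{lemma}
\begin{proof}
  Take $P=L\rtimes G$, $Y$ and the $s_j$ from Lemma~\ref{L:join}. From
  now on $Y$ is only regarded as a $P$-set.

  \medskip\noindent\emph{Step 1: The variables.}
  For each $l$ in the centralizer $C_L(t)$, including $l=1$, add to $X$
  a new regular orbit $Gy_l$. Call the resulting $G$-set $X^+$. Put
  $b_l=(y_l,ty_l)$, $s_l=l$ and $G_l=\langle t\rangle$, and let
  $I=J\sqcup C_L(t)$. The underlying sets of $a$ and of the $b_i$,
  $i\in I$, lie in distinct $G$-orbits. The setwise stabilizer of $b_i$
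  is $G_i$, and $s_i$ centralizes $G_i$.

  Let $Z=P\times_G X^+$ be the induced $P$-set. It is the disjoint union
  of the copies $lX^+$, $l\in L$, and we identify $X^+$ with the copy
  for $l=1$. There is a unique $P$-equivariant map $\iota\colon Z\to Y$
  which is the identity on $X$ and sends $y_l$ to $lx_0$. By
  construction
  \begin{equation}\label{e:iota}
    \iota(s_ia)=\iota(b_i)\qquad(i\in I),
  \end{equation}
  and this is a pair of distinct points of $Y$. Note that $s_ia$ and
  $b_i$ are different pairs in $Z$.

  We claim that every $q\in P$ of infinite order satisfies the
  hypothesis of Lemma~\ref{L:div} on $Z$. Otherwise a power $g\ne1$ of
  $q$ fixes two points of $Z$. After conjugation one of them lies in
  $X^+$, so that $g\in G$. Write the other as $lx$ with $l\in L$ and
  $x\in X^+$. Then $l\inv gl$ lies in $G$ and is congruent to $g$ modulo
  $L$, so it equals $g$. By Lemma~\ref{L:join}(ii) we get $l=1$. Thus
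  $g$ fixes two points of $X^+$, which is impossible.

  \medskip\noindent\emph{Step 2: The group.}
  In $\Aff(Z)\rtimes P$ put
  \[\tilde s_i=[b_i,s_ia]\,s_i\qquad(i\in I),\]
  so that $\tilde s_ia=b_i$. Let $\Gamma_1$ be generated by $G$ and the
  $\tilde s_i$. Let $V$ be the $\Q$-span of
  $\{w\in W\mid\tau_w\in\Gamma_1\}$. The translations by elements of $V$
  form a group normalized by $\Gamma_1$. Let $\Gamma$ be the product of
  this group with $\Gamma_1$. The translations in $\Gamma$ are exactly
  the $\tau_v$ with $v\in V$. Put
  \[X'=\Gamma X\subset\A(Z).\]

  The projection $\Gamma\to P$ is onto. Its composition with $P\to G$ is
  the identity on $G$. So $\Gamma=K\rtimes G$, where $K$ is solvable of
  derived length at most~$4$. The group $K$ is nontrivial, since it
  contains $\tilde s_l$ for $l=1$. As $t$ flips $a$, every pair in $X$
  has the form $ga$, $g\tilde s_ja$ or $g\tilde s_jta$ with $g\in G$. It
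  remains to show that $K$ is torsion-free and that the action on $X'$
  is good.

  \medskip\noindent\emph{Step 3: Chains.}
  Consider the directed graph with vertex set $P/G$ and base vertex
  $o=G$ which has, for every $i\in I$ and every coset $qG_i$, an edge
  $e=(qG_i,i)$ from $qG$ to $qs_iG$. The group $P$ acts on this graph,
  and the graph is connected by Lemma~\ref{L:join}(i). To the edge $e$
  we attach
  \[\ell_e=[qb_i,qs_ia],\qquad \alpha_e=d(qb_i)/d(qs_ia).\]
  These do not depend on the representative $q$, since $s_i$ centralizes
  $G_i$. For $r\in P$ we have $\ell_{re}=r\ell_er\inv$. The primes
  $d(qb_i)$ belonging to different edges are distinct, and none of them
  has the form $d(q'a)$ with $q'\in P$. So the $\alpha_e$ are
  multiplicatively independent.

  Every $\gamma\in\Gamma$ has the form $\ell q$, where $q\in P$ and
  $\ell$ is a product of maps $\ell_e^{\pm1}$ and $\tau_v$ with
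  $v\in V$. Hence there is a unique integral $1$-chain
  $c(\gamma)=\sum c_e\,e$ with $\alpha(\ell)=\prod\alpha_e^{c_e}$. We
  have
  \begin{equation}\label{e:chain}
    c(\gamma\gamma')=c(\gamma)+q\,c(\gamma'),\qquad
    \partial c(\gamma)=qo-o.
  \end{equation}
  The first identity is immediate. It reduces the second to the
  generators, where it holds because $c$ vanishes on $G$ and on
  translations, and $c(\tilde s_i)$ is the edge $(G_i,i)$.

  Multiplying $\gamma$ on the right by a suitable $g\tilde s_i^{\pm1}$
  with $g\in G$ prolongs $c(\gamma)$ by any prescribed edge at $qo$, in
  either direction. So every closed path at $o$ is traced by some
  $\gamma=\ell q$ with $q\in G$, and then also by $\gamma q\inv=\ell$.
  Since the graph is connected, \emph{every integral cycle is
  $c(\lambda)$ for some $\lambda\in\Gamma\cap\Aff(Z)$.}

  \medskip\noindent\emph{Step 4: The map from $X'$ to $Y$.}
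  Regard the elements of $Y$ as independent variables, and extend
  $\iota$ to a homomorphism $\Q[Z]\to\Q[Y]$. Let $O$ be the localization
  of $\Q[Z]$ at its kernel. We obtain a $P$-equivariant homomorphism
  $\iota\colon O\to\Q(Y)$.

  By \eqref{e:iota}, each $\alpha_e$ is a unit of $O$ with
  $\iota(\alpha_e)=1$. It follows that $\ell_e^{\pm1}$ preserves
  $O\cap\A(Z)$ and satisfies $\iota(\ell_e^{\pm1}u)=\iota(u)$ on this
  set. Consequently $w\in O$ and $\iota(w)=0$ whenever
  $\tau_w\in\Gamma_1$. By linearity the same holds for all $w\in V$.
  Thus $X'\subset O$, and $\iota$ restricts to a map $X'\to Y$ with
  \begin{equation}\label{e:equiv}
    \iota(\gamma u)=q\,\iota(u)\qquad(\gamma=\ell q\in\Gamma,\ u\in X').
  \end{equation}

  \medskip\noindent\emph{Step 5: Torsion.}
  Let $\gamma=\ell q\in\Gamma$ have prime order $p$. The group
  $\Gamma\cap\Aff(Z)$ is torsion-free, since its multipliers form a free
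  abelian group and $W$ is a $\Q$-space. So $q$ has order $p$. By
  \eqref{e:chain} the chain $c=c(\gamma)$ satisfies
  $(1+q+\dots+q^{p-1})c=0$. Hence $c$ has coefficient $0$ on each edge
  fixed by $q$, and coefficient sum $0$ on each orbit of length $p$.
  Therefore
  \[c=(1-q)\xi\]
  for some integral $1$-chain $\xi$. Taking boundaries, we see that
  $\partial\xi+o$ is invariant under $q$. Its coefficient sum is $1$,
  which is not divisible by $p$, so $q$ fixes a vertex.

  Thus $q$ is conjugate in $P$ to an element of $G$ of order $p$. In
  particular $q\notin L$, so $\gamma\notin K$, and $K$ is torsion-free.
  By Lemma~\ref{L:join}(iii), $q$ has no fixed point in $Y$. By
  \eqref{e:equiv}, $\gamma$ has none in $X'$. This proves condition 3.

  \medskip\noindent\emph{Step 6: Involutions.}
  Suppose now that $p=2$. After conjugation in $\Gamma$ we may assume
  $q\in G$, and then $q=t$. Now $c=(1-t)\xi$ is a cycle, so
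  $\partial\xi$ is $t$-invariant with coefficient sum $0$. Such a
  $0$-chain is an integral combination of chains $v+tv-2o$, and of
  chains $v-o$ with $tv=v$.

  Each of these is the boundary of a $t$-invariant $1$-chain. For the
  first kind take $(1+t)\zeta$, where $\zeta$ is a path from $o$ to $v$.
  For the second kind write $v=lG$ with $l\in L$. Then $l\inv tl\in G$,
  so $l\in C_L(t)$, and we take the edge $(G_l,l)$, which is fixed
  by~$t$.

  Subtracting a $t$-invariant chain from $\xi$, we may therefore assume
  that $\xi$ is a cycle. By Step 3, $\xi=c(\lambda)$ for some
  $\lambda\in\Gamma\cap\Aff(Z)$. Then
  $c(\lambda\inv\gamma\lambda)=-\xi+c+t\xi=0$, so
  $\lambda\inv\gamma\lambda=\tau_w\,t$ with $w\in V$. As this is an
  involution, $tw=-w$, and hence
  \[\tau_w\,t=\tau_{w/2}\,t\,\tau_{w/2}\inv.\]
  Since $w/2\in V$, this proves condition 2.

  \medskip\noindent\emph{Step 7: Sharpness.}
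  Let $\gamma=\ell q\in\Gamma$ fix two distinct points $u,u'$ of $X'$.
  If $q$ has finite order $n$, then $\gamma^n$ is an affine map with two
  fixed points. So $\gamma^n=1$, and $\gamma=1$ by Step 5.

  Suppose that $q$ has infinite order, and put $w=u'-u$. By
  \eqref{e:semi},
  \[\dv w-q\dv w=\dv\alpha(\ell).\]
  Let $\pi$ be the endomorphism of the group of divisors which sends
  each prime $d(rb_i)$, for $r\in P$ and $i\in I$, to $d(rs_ia)$, and
  which fixes all other primes. By Step 3 it is well defined, and it
  annihilates every $\dv\alpha_e$. It commutes with $P$ and preserves
  degrees. Hence $\pi(\dv w)$ is a $q$-invariant divisor of degree $1$.
  This contradicts Step 1 and Lemma~\ref{L:div}, and so condition 1
  holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Starting from the action of $G_0$ on $X_0$, apply Lemma~\ref{L:sharp}
  repeatedly, always with the same pair $a$. This gives good actions of
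  groups $G_{n+1}=K_{n+1}\rtimes G_n$ on sets $X_{n+1}\supset X_n$. Let
  $G$ and $X$ be the unions. The action of $G$ on $X$ is good and every
  pair lies in the orbit of $a$. So the action is sharply
  $2$-transitive, and it has characteristic $2$ by condition 3. All
  steps preserve countability.

  The retractions $G_{n+1}\to G_n$ combine to a retraction $G\to G_0$.
  Its kernel $N$ is the union of the groups $N\cap G_n$, which are
  torsion-free, solvable and normalized by $G_0$. Since $N$ is a
  nontrivial normal subgroup of a $2$-transitive group, it is
  transitive.

  Suppose that $A$ is a nontrivial abelian normal subgroup of $G$. Then
  $A$ acts regularly. Choose $v\in A$ with $vx_0=tx_0$. The element
  $v\inv t$ fixes $x_0$ and its square lies in $A$, so its square is
  trivial. By condition 3 we get $t=v\in A$.

  Now choose $n\in N$ with $nx_0=tx_0$. The element $ntn\inv t$ lies in
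  $N$ and is a product of two commuting involutions. As $N$ is
  torsion-free, $n$ commutes with $t$. Then $n\inv t$ fixes both $x_0$
  and $tx_0$. So $t=n\in N$, a contradiction.
\end{proof}

\section{The other characteristics}

\begin{theorem}\label{t:split}
  Let $G$ be a sharply $2$-transitive group of characteristic different
  from $2$. If any three involutions of $G$ generate an elementary
  amenable group, then $G$ splits.
\end{theorem}

In such a group every involution has a unique fixed point, and distinct
involutions have distinct fixed points \cite[Corollary 3.2]{T1}. Hence
$G$ and all its subgroups have the following property:
\[
  \text{no nontrivial element centralizes two distinct involutions.}
  \tag{$*$}
\]
We need nothing else about $G$.

\begin{lemma}[Class two]\label{L:two}
  Let $D$ be nilpotent of class at most $2$, and let $\sigma$ be an
  automorphism of $D$ with $\sigma^2=1$ which fixes only the identity.
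  Then $D$ is abelian.
\end{lemma}
\begin{proof}
  For $c\in D'$ the element $c\,\sigma(c)$ is fixed. So $\sigma$ inverts
  $D'$, and in particular $D'$ contains no involution. Let $x\in D$ and
  $y=x\,\sigma(x)$. Then $\sigma(y)=yc$ with $c\in D'$. So $y^2c$ is
  fixed and hence trivial. Therefore $\sigma(x)^2\equiv x^{-2}$ modulo
  $D'$. For $x,x'\in D$ it follows that $[x,x']^4=[x^2,x'^2]$ is fixed.
  Thus $[x,x']^4=1$, and so $[x,x']=1$.
\end{proof}

We recall the hierarchy of \cite[Section 3]{KLM}. Let $\mathcal X_0$
consist of the trivial group. Let $\mathcal X_{\beta+1}$ consist of the
groups $G$ with a normal subgroup $U$ such that $U$ is locally in
$\mathcal X_\beta$ and $G/U$ is finitely generated and virtually abelian.
At limit ordinals take unions. These classes are closed under subgroups,
and their union is the class of elementary amenable groups. Taking normal
cores shows that for $\beta>0$ the class $\mathcal X_\beta$ is closed
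under overgroups of finite index. The same then holds for the class of
groups locally in $\mathcal X_\beta$.

\begin{proposition}\label{P:ea}
  In an elementary amenable group $G$ with property $(*)$, the products
  of two involutions generate an abelian subgroup $T$.
\end{proposition}
\begin{proof}
  We may assume that $G$ has at least two involutions. We first record
  three consequences of $(*)$, valid for every involution $i$.
  \begin{enumerate}
  \item[(a)] No nontrivial normal subgroup centralizes $i$.
  \item[(b)] If $z$ does not commute with $i$, then only the identity
    commutes with both $z$ and $i$.
  \item[(c)] If $A$ is an abelian normal subgroup, then $C_A(i)=1$ and
    $i$ inverts $A$. Hence $T$ centralizes $A$.
  \end{enumerate}
  For (a), take an involution $j\ne i$. By $(*)$ it does not commute
  with $i$, and a normal subgroup centralizing $i$ also centralizes
  $jij\ne i$. For (b), an element commuting with $z$ and $i$ centralizes
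  $i$ and $ziz\inv$. For (c), if $A\ne1$, then by (a) some $z\in A$ does
  not commute with $i$, so $C_A(i)=1$ by (b). For $x\in A$ the element
  $x\cdot ixi$ lies in $C_A(i)$, so $i$ inverts $x$.

  We now use induction along the hierarchy. Assume the proposition for
  groups in $\mathcal X_\beta$. It then holds for groups which are
  locally in $\mathcal X_\beta$. Let $G\in\mathcal X_{\beta+1}$, with $U$
  as in the definition. We claim that $G$ has an abelian normal subgroup
  $A\ne1$ which contains $[U,i]$ for every involution $i$.

  Suppose that $U=1$. If $G$ is infinite, the claim holds because $G$ is
  virtually abelian. If $G$ is finite, then by $(*)$ it is a Frobenius
  group with complement $C_G(i)$. Its kernel is abelian, since $i$ acts
  on it without nontrivial fixed points.

  Suppose that $U\ne1$, so that $\beta>0$. The group $B_i=[U,i]$ is
  normal in $U\langle i\rangle$, and it is nontrivial by (a). It is
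  generated by products of two involutions of $U\langle i\rangle$, so it
  is abelian by induction. By (c), applied in $U\langle i\rangle$, we
  have $C_{B_i}(i)=1$.

  For two involutions $i,j$ the group $D=B_iB_j$ is a product of two
  abelian normal subgroups of $U$, so it has class at most $2$. It is
  normalized by $i$, since $[D,i]\le B_i$. If $D$ were not abelian,
  there would be an element $1\ne z\in[B_i,B_j]\le B_i\cap B_j$. This
  element is central in $D$ and does not commute with $i$. So
  $C_D(i)=1$ by (b), contradicting Lemma~\ref{L:two}. Hence the groups
  $B_i$ commute with each other, and they generate the required subgroup
  $A$.

  By (c), $T$ centralizes $A$. By (b) and (c) we then have $C_T(i)=1$
  for every involution $i$. Conjugation by $i$ changes elements of
  $T\cap U$ only by factors from $A$, so it fixes their commutators.
  Thus $T\cap U$ is abelian, and by (c) it is central in $T$.

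  Let $G_1/U$ be an abelian normal subgroup of finite index in $G/U$.
  Then $T\cap G_1$ has class at most $2$. It is abelian by
  Lemma~\ref{L:two}, and so it is central in $T$ by (c). By Schur's
  theorem $T'$ is finite. Since $C_{T'}(i)=1$, the group $T'$ is
  abelian, and hence central in $T$ by (c). So $T$ has class at most
  $2$, and Lemma~\ref{L:two} shows that it is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:split}]
  Fix an involution $i$. For any involutions $j$ and $k$, the elements
  $ij$ and $ik$ commute by Proposition~\ref{P:ea}, applied to
  $\langle i,j,k\rangle$. Since $jk=(ij)\inv ik$, the elements $ij$
  generate the same subgroup as all products of two involutions. This
  subgroup is therefore abelian, normal and nontrivial.
\end{proof}

\noindent Theorems~\ref{t:main} and~\ref{t:split} together prove
Theorem~\ref{t:intro}.

\end{document}
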